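\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\KK}{K\!K}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\cs}{CS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of Mohsen's theorem on\\ Chern--Simons invariants in $\KK$-theory}
\author{Claude}
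\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohsen constructed a class in equivariant $\KK$-theory with real coefficients which pulls back to the $\alpha$-invariant of every trivialised unitary flat bundle. We give a short proof of this theorem. The Chern--Simons calculus with coefficients in a $C^*$-algebra is replaced by a $2\times2$ matrix argument, and what remains is the left invariance of the Maurer--Cartan form of $U_n$.
\end{abstract}

\section*{Introduction}

The forms of Chern and Simons \cite{CS} attach an odd cohomology class to a trivialised flat vector bundle on a compact manifold $M$. Atiyah, Patodi and Singer \cite{APS} carried this class to $K$-theory by inverting the Chern character. For a unitary flat bundle the result is an element of $K^1(M)\otimes\R$, the (relative) $\alpha$-invariant. Its image in $K$-theory with coefficients in $\R/\Z$ enters their index theorem for flat bundles.

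They also proposed that von Neumann algebras should give a description free of differential forms. Douglas, Hurder and Kaminker \cite{DHK} approached the question through the foliated frame bundle with its Haar transverse measure. Antonini, Azzali and Skandalis \cite{AAS14} obtained such a description from an isomorphism of flat bundles over a tracial algebra, and then introduced $\KK$-theory with real coefficients \cite{AAS16}.

Mohsen \cite{Mo} made the construction universal. He defined a class $\Psi_{U_n}([\Id])$ in the real $\KK$-theory of the groupoid $U_n\rtimes U_n^\delta$, and proved that its pullback by the classifying morphism of a trivialised unitary flat bundle is the $\alpha$-invariant \cite[Theorem 4.3]{Mo}.

His proof factors the universal unitary in order to recognise in its pullback the isomorphism of \cite{AAS14}. The Chern character of that isomorphism is then computed, as in \cite{AAS14}, with connections on bundles of projective modules over a $C^*$-algebra. This requires Chern--Weil theory for such bundles, their transgression forms, the comparison of these with the odd Chern character, and a formula for tensor products.

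The proof below needs none of these steps. The class of an invariant trace, which is the only noncommutative ingredient of $\Psi_{U_n}$, can be written as a zigzag of equivariant trace-preserving homomorphisms. The forms $\tau((u^{-1}du)^{2k+1})$ are unchanged by such homomorphisms. We may therefore compute over the commutative algebra $C(U_n)$, where the Chern form of the pullback \emph{equals} the Chern--Simons form. The results we quote are those needed to state the theorem: the functoriality of equivariant $\KK$-theory, the K\"unneth identification of $\KK^1_\R(\C,C(M))$, and the bijectivity of the ordinary Chern character.

The tools themselves are known. The zigzag passes through the linking algebra of Brown, Green and Rieffel \cite{BGR}; this is Connes' $2\times2$ matrix trick, familiar from the invariance of cyclic cohomology under inner automorphisms \cite{Co}. Our contribution is to apply it to the class of the trace, in place of Chern--Weil theory. The unitary we end up with is essentially that of \cite{AAS14,Mo}. Kaminker and Tang \cite{KT} relate invariant forms on $U_n$ to secondary classes through cyclic cohomology. Kaad and Proietti \cite{KP} avoid connections in Atiyah's $L^2$-index theorem by another device, Alexander--Spanier cocycles. The recent preprint \cite{AAS26}, which we have not been able to consult, concerns traces and measured foliations in $\KK$-theory.

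\smallskip
Section \ref{s1} introduces the odd Chern character of an algebra with an invariant trace, and the $\alpha$-invariant.

\smallskip
Section \ref{s2} compares this character with $\KK$-theory with real coefficients.

\smallskip
Section \ref{s3} contains the matrix argument. It also gives the other central result of Mohsen's article, \cite[Theorem 3.2]{Mo}.

\smallskip
Section \ref{s4} recalls the universal class and proves the theorem.

\section{The odd Chern character}\label{s1}

In this section we write down the only differential forms that will be used. Throughout, $M$ is a compact connected smooth manifold, and $\Gamma=\pi_1(M)$ acts on the right on the universal cover $\tilde M$.

\begin{dfn}
A \emph{tracial $\Gamma$-algebra} is a unital $C^*$-algebra $B$ with an action of $\Gamma$ and an invariant finite positive trace $\tau$, not necessarily normalised. A \emph{morphism} of such algebras is an equivariant trace-preserving $*$-homomorphism, not necessarily unital. We put
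$$B_M=\{b\in C(\tilde M,B):\ b(x\gamma)=\gamma^{-1}\cdot b(x)\ \text{ for all } x\in\tilde M,\ \gamma\in\Gamma\}.$$
\end{dfn}

If the action is trivial, then $B_M=C(M)\otimes B$. Traces are extended to matrices by summing over the diagonal. For a smooth $u\in GL_m(B_M)$, let
\begin{equation}\label{eq:ch}
\ch_\tau(u)=\sum_{k\ge0}c_k\,\tau\big((u^{-1}du)^{2k+1}\big),\qquad c_k=\frac{(-1)^k\,k!}{(2k+1)!\,(2\pi i)^{k+1}}.
\end{equation}
Since $\tau$ is invariant, this form on $\tilde M$ descends to $M$. The next lemma is proved exactly as for $B=\C$ (cf.\ \cite{Ge}).

\begin{lem}\label{lem:nat}
Formula \eqref{eq:ch} defines a homomorphism $\ch_\tau:K_1(B_M)\to H^{\mathrm{odd}}(M,\C)$. For every morphism $h:(B,\tau)\to(B',\tau')$ one has $\ch_{\tau'}\circ\, h_*=\ch_\tau$.
\end{lem}

\begin{proof}
Let $\omega=u^{-1}du$. From $d\omega=-\omega^2$ we get $d(\omega^{2k+1})=-\omega^{2k+2}$. The trace property gives $\tau(\omega\,\omega^{2k+1})=-\tau(\omega^{2k+1}\omega)$, so $\tau(\omega^{2k+2})=0$ and $\ch_\tau(u)$ is closed. The same calculation on $M\times[0,1]$ shows that its class is invariant under smooth homotopies.

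Smooth elements are dense in $B_M$, by a partition of unity, and $GL_m(B_M)$ is open. Hence every class has a smooth representative, and two homotopic smooth invertibles are joined by a polygonal path of smooth invertibles. As \eqref{eq:ch} is additive under block sums and vanishes for $u=1$, it defines a homomorphism on $K_1(B_M)$.

Finally, $h_*[u]$ is the class of $u'=h(u)+1-h(1)$, and $u'^{-1}du'=h(\omega)$. Thus $\ch_{\tau'}(u')=\ch_\tau(u)$.
\end{proof}

For $B=\C$ we recover the usual Chern character, which induces an isomorphism $\ch:K^1(M)\otimes\C\to H^{\mathrm{odd}}(M,\C)$ by the theorem of Atiyah and Hirzebruch.

Let $V$ be a complex vector bundle of rank $n$ on $M$, with a flat connection $\nabla$ and a trivialisation. In this trivialisation the trivial connection is $\nabla_\triv=d$, and $\nabla=d+\theta$ with $\theta\in\Omega^1(M,M_n(\C))$. The Chern--Simons form of the pair is the closed form
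\begin{equation}\label{eq:cs}
\cs(\nabla,\nabla_\triv)=\sum_{k\ge0}c_k\tr(\theta^{2k+1}).
\end{equation}
This is the normalisation of \cite[(3)]{Mo}. It is the usual transgression $\frac1{2\pi i}\int_0^1\tr(\theta\, e^{F_t/2\pi i})\,dt$, where $F_t=(t^2-t)\theta^2$ is the curvature of $d+t\theta$.

\begin{dfn}
The \emph{$\alpha$-invariant} is $\alpha_{V,\nabla,\nabla_\triv}=\ch^{-1}[\cs(\nabla,\nabla_\triv)]\in K^1(M)\otimes\C$.
\end{dfn}

\section{Traces and real coefficients}\label{s2}

In this section all actions are trivial. We check that $\ch_\tau$ computes the product with the class of $\tau$.

The group $\KK_\R(A,B)$ is the inductive limit of the groups $\KK(A,B\otimes N)$ over all $\mathrm{II}_1$-factors $N$. Equivalently, the limit may be taken over separable unital $C^*$-algebras with a tracial state. The equivariant groups are defined in the same way, with the trivial action on $N$. We use two facts from \cite[\S\S1.3--1.4]{AAS16} and \cite[\S3.1]{AAS14}.

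\begin{enumerate}
\item A unital $C^*$-algebra $A$ with a tracial state $\tau$ has a unital trace-preserving homomorphism to some $\mathrm{II}_1$-factor $(N,\tau_N)$. The class of this homomorphism is $[\tau]\in\KK_\R(A,\C)$.
\item Since $K_0(N)=\R$ and $K_1(N)=0$, the K\"unneth formula gives an isomorphism
\begin{equation}\label{eq:kun}
K^1(M)\otimes\R\to K_1(C(M)\otimes N),\qquad [v]\otimes\tau_N(e)\mapsto[v\otimes e+1\otimes(1-e)],
\end{equation}
where $v:M\to U_m$ and $e\in N$ is a projection. The target maps isomorphically to $\KK^1_\R(\C,C(M))$. This is how the latter group is identified with $K^1(M)\otimes\R$.
\end{enumerate}

The following is the odd counterpart of diagram (3.7) in \cite{AAS14}.

\begin{lem}\label{lem:real}
If $\tau$ is a tracial state on $A$ and $z\in K_1(C(M)\otimes A)$, then $\ch(z\otimes_A[\tau])=\ch_\tau(z)$.
\end{lem}

\begin{proof}
By the first fact and Lemma \ref{lem:nat} we may take $A=N$. By \eqref{eq:kun} we may then take $z=[u]$, where $u=v\otimes e+1\otimes(1-e)$ with $v$ smooth. In that case $u^{-1}du=v^{-1}dv\otimes e$, and both sides equal $\tau_N(e)\ch[v]$.
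\end{proof}

\section{Morita invariance and $\alpha$-invariants}\label{s3}

In this section we extend Lemma \ref{lem:real} from trivial actions to inner ones. This is the step that replaces Chern--Weil theory.

Let $A$ be a unital $C^*$-algebra with a tracial state $\tau$, and let $w:\Gamma\to U(A)$ be a homomorphism. We write $A^w$ for $A$ with the action $\Ad w$, and keep the letter $A$ for the trivial action. The continuous sections of the flat bundle $W=\tilde M\times_wA$ form the Hilbert $C(M)\otimes A$-module
$$\W=\{s\in C(\tilde M,A):\ s(x\gamma)=w_\gamma^{-1}s(x)\}.$$
Multiplying local unitary sections by the square roots of a partition of unity gives finitely many $s_l\in\W$ with
\begin{equation}\label{eq:frame}
\sum_l s_ls_l^*=1.
\end{equation}
So $\W$ is finitely generated and projective. Its endomorphism algebra is $A^w_M$, acting by left multiplication, and it defines a class $[\W]\in\KK(A^w_M,C(M)\otimes A)$.

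\begin{prop}\label{prop:morita}
For every $z\in K_1(A^w_M)$ one has $\ch\big(z\otimes[\W]\otimes_A[\tau]\big)=\ch_\tau(z)$.
\end{prop}

\begin{proof}
Give $D=M_2(A)$ the action $\Ad\diag(w_\gamma,1)$ and the trace $\tau_D(a)=\tau(a_{11})+\tau(a_{22})$. The two corners
$$A^w\xrightarrow{\ j_1\ }D\xleftarrow{\ j_2\ }A,\qquad j_1(a)=\begin{pmatrix}a&0\\0&0\end{pmatrix},\quad j_2(a)=\begin{pmatrix}0&0\\0&a\end{pmatrix},$$
are morphisms of tracial $\Gamma$-algebras.

Put $p_k=j_k(1)\in D_M$. The homomorphism that $j_k$ induces on sections is represented in $\KK$-theory by the bimodule $p_kD_M$, and the upper right corner $p_1D_Mp_2$ is $\W$. Multiplication
$$\W\otimes_{C(M)\otimes A}p_2D_M\longrightarrow p_1D_M$$
is a bimodule map which preserves inner products, and it is onto by \eqref{eq:frame}. Hence $j_{2*}(z\otimes[\W])=j_{1*}(z)$. Applying Lemma \ref{lem:nat} to $j_2$ and to $j_1$, we get
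$$\ch_\tau(z\otimes[\W])=\ch_{\tau_D}(j_{1*}z)=\ch_\tau(z).$$
By Lemma \ref{lem:real}, the left side is $\ch(z\otimes[\W]\otimes_A[\tau])$.
\end{proof}

The next statement is an immediate consequence. It is not needed in Section \ref{s4}.

\begin{cor}[{\cite[Theorem 3.2]{Mo}}]\label{cor:T}
Let $(V,\nabla,\nabla_\triv)$ be a trivialised flat bundle, and let $\nabla_W$ be the flat connection of $W$. Suppose that $T$ is a smooth $A$-linear automorphism of $V\otimes W$ with $T^{-1}(\nabla_\triv\otimes\nabla_W)T=\nabla\otimes\nabla_W$. Then its class $[T]\in K_1(C(M)\otimes A)$ satisfies $[T]\otimes_A[\tau]=\alpha_{V,\nabla,\nabla_\triv}$.
\end{cor}

\begin{proof}
The trivialisation identifies the sections of $V\otimes W$ with $\W^n$. Thus $T\in GL_n(A^w_M)$, and $[T]=z\otimes[\W]$, where $z$ is the class of $T$ in $K_1(A^w_M)$. The hypothesis reads $T^{-1}dT=\theta\otimes1$. So \eqref{eq:ch} and \eqref{eq:cs} give $\ch_\tau(z)=[\cs(\nabla,\nabla_\triv)]$, and Proposition \ref{prop:morita} applies.
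\end{proof}

\section{The universal class and its pullback}\label{s4}

In this section we recall Mohsen's construction and prove his theorem.

Let $G$ be a compact Lie group, $G^\delta$ the same group made discrete, and $\mu$ the Haar state of $C(G)$. The action on $C(G)$ is $(\lambda\cdot a)(y)=a(y\lambda)$. As in \cite[\S2]{Mo}, a $G^\delta$-equivariant class is a compatible family of $\Lambda$-equivariant classes, where $\Lambda$ runs over the countable subgroups of $G^\delta$.

Given $\Lambda$, let $A=C(G)\rtimes\Lambda$, with canonical unitaries $w_\lambda$ and tracial state $\tau(\sum a_\lambda w_\lambda)=\mu(a_1)$. The inclusion $\iota:C(G)\to A^w$ is equivariant and preserves the traces. The Hilbert $A$-module $E=A$, with the action $\lambda\cdot a=w_\lambda a$, is an equivariant Morita equivalence between $A^w$ and $A$. The class of the Haar state is defined in \cite[Proposition 2.9]{Mo} as
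\begin{equation}\label{eq:haar}
[\mu]=[\iota]\otimes[E]\otimes[\tau]\in\KK_{\Lambda,\R}(C(G),\C).
\end{equation}
These classes are compatible as $\Lambda$ grows, because the maps between the crossed products preserve the traces.

\begin{dfn}[{\cite[Definition 4.1]{Mo}}]
The homomorphism
$$\Psi_G:K^*(G)\to\KK^*_{G^\delta,\R}(\C,C(G))=\KK^*_{G\rtimes G^\delta,\R}(C(G),C(G))$$
is obtained in three steps.
\begin{enumerate}
\item Pull back to $\KK^*_G(\C,C(G)\otimes C(G))$ along $(g,y)\mapsto yg^{-1}$, the quotient map of the diagonal right action on $G\times G$. (This standard isomorphism is described in \cite{Mo} by Morita equivalence and the Green--Julg theorem.)
\item Restrict the action from $G$ to $G^\delta$.
\item Take the product with $[\mu]$ in the variable $y$.
\end{enumerate}
\end{dfn}

A trivialised flat $G$-bundle on $M$ is given by a homomorphism $\phi:\Gamma\to G$ and a smooth map $\beta:\tilde M\to G$ with $\beta(x\gamma)=\beta(x)\phi(\gamma)$. The pair $(\beta,\phi)$ is a morphism of groupoids $\tilde M\rtimes\Gamma\to G\rtimes G^\delta$. Since $\tilde M\rtimes\Gamma$ is Morita equivalent to $M$, it is a generalised morphism $f:M\to G\rtimes G^\delta$, the \emph{classifying morphism}.

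Pullback by $f$ involves only the subgroup $\Lambda=\phi(\Gamma)$, which we now fix. We regard $\Lambda$-algebras as $\Gamma$-algebras through $\phi$. For such an algebra $B$, Le Gall's pullback \cite{LG} is a map
$$f^*:\KK^1_\Lambda(\C,C(G)\otimes B)\to K_1(B_M).$$
On cycles it substitutes $\beta(x)$ for $g\in G$ and takes $\Gamma$-equivariant sections over $\tilde M$. It respects Kasparov products \cite[\S7]{LG}. The pullback with real coefficients is the inductive limit of these maps over tracial algebras with trivial action.

\begin{lem}\label{lem:pull}
Let $v:G\to U_m$ be smooth, and put $u(x)(y)=v(y\beta(x)^{-1})$. Then $u$ is a smooth unitary in $M_m(C(G)_M)$, and
$$\ch\big(f^*\Psi_G([v])\big)=\ch_\mu[u].$$
\end{lem}

\begin{proof}
The map $u$ is smooth because $v$ and $\beta$ are smooth and $G$ is compact. It is equivariant because $u(x\gamma)(y)=u(x)(y\phi(\gamma)^{-1})$.

The first two steps of $\Psi_G$ send $[v]$ to the class of the invariant unitary $(g,y)\mapsto v(yg^{-1})$. Substituting $g=\beta(x)$ turns this unitary into $u$. The third step is the product with \eqref{eq:haar}, and the equivariant sections of $E$ form the module $\W$ associated with $\gamma\mapsto w_{\phi(\gamma)}$. Therefore
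$$f^*\Psi_G([v])=\iota_*[u]\otimes[\W]\otimes_A[\tau].$$
By Proposition \ref{prop:morita}, the Chern character of this class is $\ch_\tau(\iota_*[u])$. By Lemma \ref{lem:nat}, this is $\ch_\mu[u]$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.3]{Mo}}]\label{thm:main}
Let $(V,\nabla,\nabla_\triv)$ be a trivialised unitary flat bundle of rank $n$ on $M$, with classifying morphism $f:M\to U_n\rtimes U_n^\delta$. Let $[\Id]\in K^1(U_n)$ be the class of the identity map. Then
$$f^*\Psi_{U_n}([\Id])=\alpha_{V,\nabla,\nabla_\triv}\qquad\text{in } K^1(M)\otimes\R.$$
\end{theorem}

\begin{proof}
Sections of $V$ are maps $s:\tilde M\to\C^n$ with $s(x\gamma)=\phi(\gamma)^{-1}s(x)$. The connection is $\nabla s=ds$, and the trivialisation is $s\mapsto\beta s$. Hence $\theta=\beta\,d(\beta^{-1})$.

For $v=\Id$, the unitary of Lemma \ref{lem:pull} is $u(x)(y)=y\beta(x)^{-1}$, so
$$u^{-1}du=\beta y^{-1}\,y\,d(\beta^{-1})=\theta.$$
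This does not depend on $y$. Since $\mu(1)=1$, formulas \eqref{eq:ch} and \eqref{eq:cs} give $\ch_\mu(u)=\cs(\nabla,\nabla_\triv)$. The theorem follows from Lemma \ref{lem:pull} and the injectivity of $\ch$.
\end{proof}

\begin{rems}
\begin{enumerate}
\item Lemma \ref{lem:pull} computes the pullback of $\Psi_G([v])$ for every compact Lie group $G$ and every class in $K^1(G)$. Let $L_y$ be left translation by $y$, and let $\beta^{-1}$ be the map $x\mapsto\beta(x)^{-1}$. Evaluating $u$ at $y$ gives $v\circ L_y\circ\beta^{-1}$, so $\ch(f^*\Psi_G([v]))$ is represented by
$$(\beta^{-1})^*\int_GL_y^*\ch(v)\,d\mu(y).$$
In Theorem \ref{thm:main} the form $\ch(\Id)$ is already left invariant, and the average has no effect.
\item For $G=U_n$ and $v=\Id$, the unitary $T=\iota(u)$ satisfies $T^{-1}dT=\theta\otimes1$. So an automorphism as in Corollary \ref{cor:T} exists for every trivialised unitary flat bundle. This recovers the existence result of \cite{AAS14} which is quoted as \cite[Theorem 3.1]{Mo}.
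\end{enumerate}
\end{rems}

\end{document}
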